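\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Subsequences of partial Walsh--Fourier sums]
{Sharp integrability conditions for subsequences of partial Walsh--Fourier sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(n_k)$ be any sequence with nested spectrums and unbounded variation.
If $\varphi(u)=o(u\log\log u\,\log\log\log\log u)$, then the class
$\varphi(L)$ contains a function whose partial Walsh--Fourier sums
$S_{n_k}f$ diverge everywhere. This order of growth is best possible, which
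settles the problem of the optimal class for lacunary Walsh--Fourier sums.
More precisely, we find a necessary and sufficient condition on the
distribution of a function. We also determine the optimal class for every
individual lacunary sequence: exactly in three cases out of four, and up to a
factor of inverse Ackermann type in the remaining one. An example shows that
this factor cannot be omitted.
\end{abstract}

\subjclass[2020]{42C10}
\keywords{Walsh--Fourier series, lacunary partial sums, everywhere
divergence, Orlicz classes}
\maketitle

\section{Definitions and Notation}

All functions are real-valued, $L=L[0,1)$, and $\log$ has base $2$. We write
$x=\sum_{t\ge0}x_t2^{-t-1}$ for $x\in[0,1)$, taking the finite expansion when
there is one. For an integer $n\ge0$ we write
$n=\sum_{t\ge0}\varepsilon_t(n)2^t$, and $\ell(n)=\lfloor\log n\rfloor$ if
$n\geq1$. The Rademacher functions, the Walsh functions and the partial sums are
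\[
r_t(x)=(-1)^{x_t},\qquad w_n=\prod_t r_t^{\varepsilon_t(n)},\qquad
S_nf=\sum_{i<n}\widehat f(i)w_i .
\]
A \emph{polynomial} is a finite linear combination of Walsh functions, that is,
a dyadic step function.

Let $\cD_s$ be the $\sigma$-algebra generated by the dyadic intervals of length
$2^{-s}$. Stopping times refer to this filtration and may equal $\infty$. Put
$E_s=S_{2^s}$, which is the conditional expectation given $\cD_s$, and put
$E_\infty f=f$, $\Delta_s=E_{s+1}-E_s$, $Mf=\sup_sE_s|f|$. The standard formula
for the Dirichlet kernel \cite[p.~28]{SWS} gives
\begin{equation}\label{paley}
S_nf=w_nT_n(w_nf),\qquad\text{where}\quad T_n=\sum_t\varepsilon_t(n)\Delta_t .
\end{equation}

Throughout, $(n_k)$ is an increasing sequence of natural numbers. Its elements
are called \emph{terms}, and $S^*f=\sup_k|S_{n_k}f|$. The sequence is
\emph{lacunary} if $\inf_k n_{k+1}/n_k>1$.

A position $t\ge0$ is a \emph{change} of $n$ if
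$\varepsilon_t(n)\ne\varepsilon_{t+1}(n)$. The sequence has \emph{unbounded
variation} if the numbers of changes of its terms are unbounded. It has
\emph{nested spectrums} if $n_{k+1}\equiv n_k \pmod{2^{\ell(n_k)+1}}$ for all $k$.

For $d\ge1$ consider the following property of $(n_k)$.
\begin{itemize}
\item[$(P_d)$] For every $m$ there are integers $0=s_0<s_1<\dots<s_d$ and $m$
terms $n$ with distinct quotients $\lfloor n/2^{s_d}\rfloor$, each of which has
at least $m$ changes in each of the intervals $[s_{i-1},s_i)$.
\end{itemize}
Merging two intervals shows that $(P_{d+1})$ implies $(P_d)$. The \emph{depth}
of $(n_k)$ is the supremum of those $d$ for which $(P_d)$ holds; it is $0$ if
$(P_1)$ fails.

A sequence with nested spectrums and unbounded variation is lacunary and has
infinite depth. Indeed, $n_{k+1}>2n_k$, and the terms are truncations of one
binary string with infinitely many changes. The sequence
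$n_k=2^{6k^3}+\sum_{i=1}^k4^{k^2+i}$ has depth $1$.

Integers $j\ge2$ will be called \emph{levels}. For $f\in L$ put
\[
H_j=2^{2^{2^j}},\qquad f_j=f\one_{\{H_j\le|f|<H_{j+1}\}},\qquad
\mu_j(f)=2^j\|f_j\|_1 .
\]
Thus $f\in L\log\log L$ if and only if $\sum_j\mu_j(f)<\infty$. The function
$\chi(\mu)=\mu(1+\ln^+(1/\mu))$, $\chi(0)=0$, is non-decreasing and
subadditive, and
\begin{equation}\label{young}
\chi(\mu)\le(1+y)\mu+2^{-y}\qquad(\mu,y\ge0).
\end{equation}
We define
\[
\cE=\Big\{f\in L:\ \sum_j\chi(\mu_j(f))<\infty\Big\}.
\]

Let $A_0(j)=j+1$ and $A_{q+1}(j)=A_q^{\circ j}(j)$, where $A^{\circ i}$ is the
$i$th iterate of $A$. Put
\[
\beta_q(j)=\min\{i:A_q^{\circ i}(2)>j\},\qquad
\cE_q=\Big\{f\in L:\ \sum_j\beta_q(j)\mu_j(f)<\infty\Big\}.
\]
The functions $\beta_q$ form the inverse Ackermann hierarchy. Since
$A_2(j)=j2^j$, already $\beta_2$ grows more slowly than every iterated logarithm.

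We write $f\prec h$ if $|\{|f|>u\}|\le|\{|h|>u\}|$ for all $u>0$. In this case
$\mu_j(f)\le\sum_{i\ge0}2^{-i}\mu_{j+i}(h)$. Since
$\chi(2^{-i}\mu)\le(1+i)2^{-i}\chi(\mu)$, each of the classes $L\log\log L$,
$\cE$, $\cE_q$ contains $f$ whenever it contains $h$. The \emph{convergence
class} of $(n_k)$ is
\[
\cC(n_k)=\{h\in L:\ S_{n_k}f\to f\text{ almost everywhere for every }f\prec h\}.
\]

Finally, $\Phi$ is the set of non-decreasing
$\varphi:[0,\infty)\to[0,\infty)$ with $\liminf_{u\to\infty}\varphi(u)/u>0$,
and $\varphi(L)=\{f:\int\varphi(|f|)<\infty\}$. Almost everywhere convergence
along $(n_k)$ holds throughout a class $\varphi(L)$, or throughout a
rearrangement invariant space, exactly when that class or space is contained in
$\cC(n_k)$.

\section{Results}

For the trigonometric system, Konyagin \cite{K05} proved that along any
sequence $(n_k)$ there is everywhere divergence in each class $\varphi(L)$ with
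$\varphi(u)=o(u\log\log u)$. Lie \cite{Lie} showed that for lacunary sequences
the true threshold is
\[
\varphi_0(u)=u\log\log u\,\log\log\log\log u\qquad(u\text{ large}).
\]

For the Walsh system the answer depends on the sequence, because
$S_{2^k}f\to f$ almost everywhere for all $f\in L$. Konyagin \cite{K06} asked
for which sequences $\cC(n_k)=L$. This was recently answered by Weisz, Xie and
Yang \cite[Theorems 3.2 and 3.6]{WXY}. In our terminology their result says
that $\cC(n_k)=L$ if the depth is $0$, and that otherwise $S^*f=\infty$
everywhere for some $f\in L$.

Along every lacunary sequence, Walsh--Fourier sums converge almost everywhere
for $f\in\varphi_0(L)$. This is due to Di Plinio \cite{DP}, who refined a
theorem of Do and Lacey \cite{DL}. In the other direction, Goginava and Oniani
\cite{GO} considered sequences with nested spectrums and unbounded variation.
They obtained everywhere divergence in $\varphi(L)$ for
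$\varphi=o(\varphi_{(n_k)})$, where $\varphi_{(n_k)}$ is a function built from
the sequence. It always satisfies $\varphi_{(n_k)}(u)=O(u\log\log u)$, and
$\varphi_{(n_k)}(u)/u$ can tend to infinity arbitrarily slowly. They recorded as
open the problem of the optimal class, both for all lacunary sequences together
and for individual ones.

Our first theorem replaces $\varphi_{(n_k)}$ by $\varphi_0$ for every such
sequence, and decides the question for every $\varphi\in\Phi$.

\begin{theorem}\label{t1}
Let $(n_k)$ be a sequence with nested spectrums and unbounded variation or, more
generally, a lacunary sequence of infinite depth. Let $\varphi\in\Phi$ and
$a_j=\inf\{\varphi(u)/(2^ju):H_j\le u<H_{j+1}\}$.
\begin{enumerate}
\item[(a)] Suppose that $\sum_j2^{-Ca_j}=\infty$ for every $C>0$. This is so,
in particular, if
\[
\varphi(u)=o(u\log\log u\,\log\log\log\log u)\qquad(u\to\infty).
\]
Then there is $f\in\varphi(L)$ with $\sup_k|S_{n_k}f(x)|=\infty$ for every
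$x\in[0,1)$.
\item[(b)] If $\sum_j2^{-Ca_j}<\infty$ for some $C>0$, then $S_{n_k}f\to f$
almost everywhere for every $f\in\varphi(L)$.
\end{enumerate}
\end{theorem}

Part (a) comes from a statement in which the distribution of $f$ is bounded in
advance and lacunarity is not assumed.

\begin{theorem}\label{t2}
Let $h\in L$. Suppose that either
\begin{enumerate}
\item[(i)] $(n_k)$ has positive depth and $h\notin L\log\log L$, or
\item[(ii)] $(n_k)$ has infinite depth and $h\notin\cE$.
\end{enumerate}
Then there is $f\prec h$ with $\sup_k|S_{n_k}f(x)|=\infty$ for every $x\in[0,1)$.
\end{theorem}

\begin{remark}
Case (i) strengthens the divergence theorem of \cite{WXY} and exhibits a gap.
Along an arbitrary sequence, either there is almost everywhere convergence in
the whole of $L$, or there is everywhere divergence in each class $\varphi(L)$
with $\varphi(u)=o(u\log\log u)$.
\end{remark}

The next theorem treats individual lacunary sequences.

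\begin{theorem}\label{t3}
Let $(n_k)$ be a lacunary sequence of depth $d$.
\begin{enumerate}
\item[(a)] If $d=0$, then $\cC(n_k)=L$.
\item[(b)] If $d=1$, then $\cC(n_k)=L\log\log L$.
\item[(c)] If $2\le d<\infty$, then $\cE_q\subset\cC(n_k)\subset L\log\log L$
for every $q$.
\item[(d)] If $d=\infty$, then $\cC(n_k)=\cE$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is contained in \cite{WXY} and is listed for completeness. The
inclusion $\cE\subset\cC(n_k)$ can also be derived from the weak type estimates
of \cite{DL,DP}. The theorem shows that $\varphi_0$ is the threshold for a
lacunary sequence if and only if its depth is infinite. For finite depth the
fourfold logarithm can be replaced by any iterated logarithm.
\end{remark}

It is natural to expect that $\cC(n_k)=L\log\log L$ in case (c) as well, so
that only three classes would occur. This is false.

\begin{theorem}\label{t4}
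There are a lacunary sequence of depth $2$ and a function $f\in L\log\log L$
such that $\sup_k|S_{n_k}f|=\infty$ on a set of positive measure.
\end{theorem}

We do not obtain an exact description of $\cC(n_k)$ in case (c).

The divergence proofs use Riesz products, as do Schipp's construction (see
\cite{SWS}) and the papers \cite{GO,WXY}. Linearly independent quotients are
used in \cite{WXY} too. The idea of letting many levels act at the same point
is due to Lie \cite{Lie} in the trigonometric case, and the translation
argument goes back to Stein \cite{St}. In the convergence proofs Zygmund's
inequality plays the same role as in \cite{DL,DP}. The recursions behind
Theorems \ref{t3}(c) and \ref{t4} are analogous to those for
Davenport--Schinzel sequences \cite{HS}.

\section{Auxiliary propositions}

Lemmas \ref{lift}--\ref{glue} serve to prove divergence, Lemmas
\ref{mom}--\ref{level} serve to prove convergence, and Lemma \ref{game} is
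needed only for Theorem \ref{t4}. For $j\geq4$ put
\[
K_j=\tfrac12\log H_j=2^{2^j-1},\qquad \nu_j=2^{j-4}.
\]
If $\xi$ is a sum of independent indicators and $\mathbb E\xi\le16^{\nu_j}$, then
\begin{equation}\label{binom}
\mathbb E\xi^2\le(\mathbb E\xi)^2+\mathbb E\xi\le 4\cdot2^{-2^{j-1}}K_j .
\end{equation}

\begin{lemma}\label{lift}
Let $\Lambda\subset\mathbb N$ be a finite set such that the binary digit vectors
of the quotients $\lfloor n/2^s\rfloor$, $n\in\Lambda$, are linearly independent
over $\mathbb F_2$. Let $Z_j\in\cD_s$, for finitely many $j\ge4$, be disjoint
non-empty sets with union $Z$, and let $\rho_j>0$. Let $g_n$, $n\in\Lambda$, be
$\cD_s$-measurable functions which vanish off $Z$ and satisfy
$|g_n|\in\{0,\rho_j\}$ on $Z_j$. Put
\[
\cN(x)=\#\{n\in\Lambda:g_n(x)\ne0\},\qquad
\eta=\sum_j\frac{\rho_j^2}{K_j}\int_{Z_j}\cN^2 .
\]
Let $u_j\in L$ satisfy $\|u_j\|_1>\rho_j|Z_j|$ and
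$|\{u_j\ne0\}|\le2^{-K_j}|Z_j|$. Then there is a polynomial $P$ vanishing off
$Z$ such that $E_sP=0$, $P\one_{Z_j}\prec u_j$ for each $j$, and for all $R>0$
\[
\Big|\Big\{\max_{n\in\Lambda}|S_nP|\ge R\Big\}\Big|\ge
\Big|\Big\{x\notin Z:\max_{n\in\Lambda}|T_ng_n(x)|\ge2R\Big\}\Big|-\frac{\eta}{R^2}.
\]
\end{lemma}

\begin{proof}
On each atom $I$ of $\cD_s$ the functions $w_n$, $n\in\Lambda$, are independent
symmetric signs. Let $B=\bigcup_j\{x\in Z_j:\cN(x)>K_j\}$. Define
\[
P_0=\frac{\rho_j}{2}\Big(\prod_{n\in\Lambda}\big(1+\rho_j^{-1}g_nw_n\big)
-\prod_{n\in\Lambda}\big(1-\rho_j^{-1}g_nw_n\big)\Big)
\quad\text{on }Z_j\setminus B,
\]
and $P_0=0$ elsewhere. Then $E_sP_0=0$ and $E_s(w_nP_0)=g_n-g_n\one_B$. If
$x\notin Z$, then $P_0$ vanishes on the atom containing $x$, so
$\Delta_t(w_nP_0)(x)=0$ for $t\ge s$. By \eqref{paley},
\[
|S_nP_0(x)|=|T_ng_n(x)-T_n(g_n\one_B)(x)|\qquad(x\notin Z,\ n\in\Lambda).
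\]
Each $T_n$ is an orthogonal projection, whence
\[
\sum_{n\in\Lambda}\|T_n(g_n\one_B)\|_2^2
\le\sum_j\rho_j^2\int_{Z_j\cap B}\cN\le\eta .
\]
Chebyshev's inequality gives the required estimate for $P_0$.

It remains to adjust the distribution. Let $u_j^*$ be the decreasing
rearrangement of $|u_j|$. The function $y\mapsto u_j^*(|Z_j|y)$ on $[0,1)$ has
integral greater than $\rho_j$ and vanishes for $y\ge2^{-K_j}$. Choose a dyadic
step function $v_j\ge0$ below it with integral $\rho_j$. Fix $t\geq s$ with
$2^t>\max\Lambda$.

Let $I\subset Z_j\setminus B$ be an atom on which $\cN=a\ge1$. Then
$|P_0|=2^{a-1}\rho_j$ on a $\cD_t$-measurable subset of $I$ of measure
$2^{1-a}|I|$, and $P_0=0$ on the rest of $I$. On each $\cD_t$-atom of this
subset, keep the sign of $P_0$ and replace its modulus by the restriction of
$v_j$ to $[0,2^{1-a})$, transferred to the atom by an affine change of variable.
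Since $a\le K_j$, this restriction has mean value $2^{a-1}\rho_j$. So the
resulting polynomial $P$ satisfies $E_tP=P_0$, and therefore $E_sP=0$ and
$S_nP=S_nP_0$ for $n\in\Lambda$. Moreover
\[
|I\cap\{|P|>u\}|=|I|\,|\{v_j>u\}|\le\frac{|I|}{|Z_j|}\,|\{|u_j|>u\}| .
\]
Summing over $I$ gives $P\one_{Z_j}\prec u_j$.
\end{proof}

A \emph{trial} $\tau$ for $n$ consists of two positions $t,t+1$, where $t$ is a
change of $n$, and a \emph{target} $(y_t,y_{t+1})\in\{0,1\}^2$. It is \emph{won}
at $x$ if $(x_t,x_{t+1})=(y_t,y_{t+1})$. Name the two positions $a,b$ so that
$\varepsilon_a(n)=1$ and $\varepsilon_b(n)=0$, and put
\[
\psi_\tau=\tfrac12\big((-1)^{y_a}r_a-(-1)^{y_b}r_b\big).
\]
This function takes the values $0,\pm1$ and vanishes where $\tau$ is won.

\begin{lemma}\label{trial}
Let $\tau$ be a trial for $n$ at positions $t,t+1$, and let $F\ge0$ be a
polynomial with $E_{t+2}F=E_tF$. If $\tau$ is won at $x$, or if $E_tF(x)=0$,
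then $T_n(\psi_\tau F)(x)=\frac12E_tF(x)$.
\end{lemma}

\begin{proof}
For $s\ge t+2$ the function $E_s(\psi_\tau F)=\psi_\tau E_sF$ vanishes at $x$ in
both cases. So we may replace $\psi_\tau F$ by
$E_{t+2}(\psi_\tau F)=\psi_\tau E_tF$. Finally,
$T_n(\psi_\tau E_tF)=\frac12(-1)^{y_a}r_aE_tF$.
\end{proof}

Fix $h\in L$. For a finite set $G$ of levels, call a polynomial
\emph{$G$-admissible} if it is a sum of polynomials $P^{(j)}\prec h_j$,
$j\in G$. The next lemma is the main step. The factor $d$ in it is the source of
the fourfold logarithm.

\begin{lemma}\label{block}
For every $R\ge1$ there is $J_0=J_0(h,R)$ with the following property. Let
$(n_k)$ satisfy $(P_d)$. Let $G$ be a set of $2^d-1$ levels with least element
$J\ge\max(J_0,d)$, and let $\mu_j(h)>\mu\ge2^{-J-1}$ for all $j\in G$. Then for
every $N$ there is a $G$-admissible polynomial $P$ with $E_NP=0$ and
\[
|\{S^*P\ge R\}|\ge\frac1{32}\min\Big\{1,\frac{d\,2^d\mu}{256R}\Big\}.
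\]
\end{lemma}

\begin{proof}
Let $\theta=2^{-l}$ be the largest integer power of $2$ not exceeding the above
minimum. Put $R'=d2^d\mu/(256\theta)$, so that $R'\ge R$. Enumerate $G$ as
$j(1)<\dots<j(2^d-1)$, and put $W_u=\sum_{v>u}\nu_{j(v)}$ for $0\le u<2^d$.

Apply $(P_d)$ with a very large $m$, and let $s=s_d$; we may assume $s\ge N$.
Among $m$ distinct quotients at least $\log m$ are linearly independent. Hence
we can choose a set $\Lambda$ of terms with independent quotients and label them
so that exactly $4^{W_u}$ terms have the label $u$, for each $0\le u<2^d-1$. Put
\[
\Omega=[0,\theta),\qquad U(x)=\sum_{i=1}^dx_{s_i-2}\,2^{d-i},
\]
\[
Z_{j(v)}=\{x\in\Omega:U(x)=v,\ x_{s-1}=0\},\qquad
\rho_j=\frac{2^{-j}\mu}{|Z_j|}.
\]
Here $|Z_j|=\theta2^{-d-1}\ge2^{-J-11}/R$. We count the $d$ bits of $U$ from the
most significant one, so its $i$th bit is $x_{s_i-2}$. If $J_0$ is large, then
for $j\in G$
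\[
|\{h_j\ne0\}|\le H_j^{-1}=2^{-2K_j}\le2^{-K_j}|Z_j| .
\]
Thus the functions $u_j=h_j$ satisfy the hypotheses of Lemma \ref{lift}.

For $v>u$ let $i(u,v)$ be the index of the first bit in which $u$ and $v$
differ. Let $n\in\Lambda$ have the label $u$. For each $v>u$ give $n$ exactly
$\nu_{j(v)}$ trials, said to be \emph{of level} $j(v)$, located in
$[\max(l,s_{i-1}),s_i-2)$ with $i=i(u,v)$. We make the trials of $n$ disjoint
and place those of higher level at earlier positions. This is possible because
$m$ is large and $i(u,v)$ does not decrease as $v$ decreases. Choose the targets
of all trials of all terms independently and uniformly at random. Writing
$j_\tau$ for the level of $\tau$, define
\[
g_n=\sum_{\text{trials }\tau\text{ of }n}\rho_{j_\tau}\psi_\tau
\one_{\{\text{all earlier trials of $n$ are won}\}}\one_{Z_{j_\tau}} .
\]
The summands have disjoint supports, so $|g_n|\in\{0,\rho_j\}$ on $Z_j$.

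Let $x\in\Omega$, $x_{s-1}=1$, and suppose that $u=U(x)$ has $z\ge d/2$ zero
bits. Such points lie outside $Z=\bigcup_jZ_j$ and form a set of measure at least
$\theta/4$. With probability $1-(1-4^{-W_u})^{4^{W_u}}>1/2$, some term $n$ with
the label $u$ wins all its trials at $x$. Consider a trial of this term at
positions $t,t+1$, of level $j(v)$, and let $i=i(u,v)$. The first $i-1$ bits of
$u$ and $v$ agree, so $E_t\one_{Z_{j(v)}}(x)=2^{i-d-2}$. The number of $v>u$
with $i(u,v)=i$ is $2^{d-i}$ if the $i$th bit of $u$ is $0$, and is $0$
otherwise. Also $\rho_j\nu_j=2^d\mu/(8\theta)$ for all $j\in G$. Lemma
\ref{trial} now gives
\[
T_ng_n(x)=\frac12\cdot\frac z4\cdot\frac{2^d\mu}{8\theta}\ge2R'.
\]
Therefore the expected measure of $\{x\notin Z:\max_n|T_ng_n(x)|\ge2R'\}$ is at
least $\theta/8$.

Next fix $x\in Z_j$, where $j=j(v)$. If $g_n(x)\ne0$, then $n$ has a label $u<v$
and wins its first $W_v$ trials at $x$. These events are independent for
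different $n$, and the expected number of them that occur is
$\sum_{u<v}4^{W_u-W_v}$. The exponents are distinct integers smaller than
$2\nu_j$, so this sum is at most $16^{\nu_j}$. If $J_0\ge9$, then
$\rho_j=2^{9-j}R'/d\le R'$, and \eqref{binom} yields
$\mathbb E\eta\le R'^2\theta/16$.

Hence for some choice of targets Lemma \ref{lift} produces a $G$-admissible
polynomial with $E_sP=0$ and $|\{S^*P\ge R'\}|\ge\theta/16$. This proves the lemma.
\end{proof}

We shall combine polynomials as follows. Let $b_0=0$, let $b_1<b_2<\cdots$ be
terms, and let $P_i$ be polynomials with frequencies in $[b_{i-1},b_i)$ whose
sum $f$ converges in $L$. Then $S_{n_k}P_i$ is either $0$ or
$S_{\min(n_k,b_i)}f-S_{b_{i-1}}f$. Hence
\begin{equation}\label{sep}
S^*f\ge\tfrac12\sup_iS^*P_i\quad\text{everywhere}.
\end{equation}

\begin{lemma}\label{glue}
Let $h\in L$ be essentially unbounded. Suppose that for all $R\ge1$ and $J$
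there are disjoint finite sets $G_i$ of levels greater than $J$ and numbers
$\theta_i\in(0,1)$ with $\sum_i\theta_i=\infty$ such that, for all $i$ and $N$,
some $G_i$-admissible polynomial $P$ satisfies $E_NP=0$ and
$|\{S^*P\ge R\}|\ge\theta_i$. Then there is $f\prec h$ with $S^*f=\infty$
everywhere.
\end{lemma}

\begin{proof}
Given $R\geq1$, $J$ and $N$, we first construct a polynomial $Q$, admissible for
a finite set of levels greater than $J$, such that $E_NQ=0$ and $S^*Q\ge R$
everywhere.

Choose $j_*>J$ with $H_{j_*}\ge2R$ and $\delta=|\{h_{j_*}\ne0\}|>0$. Apply the
hypothesis with $2R$ and $j_*$, and take $I$ with
$\prod_{i\le I}(1-\theta_i)\le\delta$. Choose the corresponding polynomials
$P_1,\dots,P_I$ successively, with $E_NP_i=0$ and with frequencies as in
\eqref{sep}. Dyadic translation by a dyadic rational commutes with partial sums
and preserves frequencies and admissibility. By averaging over such translations
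at each step, we can arrange that
$|\{\max_iS^*P_i<2R\}|\le\prod_{i\le I}(1-\theta_i)$. For $P=\sum_{i\le I}P_i$
the set $B=\{S^*P<R\}$ is then a finite union of dyadic intervals, and
$|B|\le\delta$. Put $Q=P+2R\one_Br_t$ with $t$ large. The added polynomial is
$\prec h_{j_*}$. Off $B$ we have $S^*Q\ge R$, because $S_nQ=S_nP$ for
$n\le b_I$. On $B$ we have $|P|<R$, so $S^*Q\ge|Q|>R$.

Now choose such polynomials for $R=1,2,\dots$, with disjoint sets of levels and
with frequencies as in \eqref{sep}. Their sum has the form $F=\sum_jP^{(j)}$
with $P^{(j)}\prec h_j$. It converges in $L$, and $S^*F=\infty$ everywhere. At
almost every point only finitely many $P^{(j)}$ are non-zero. If $j$ is the
largest index among these, then
$|F|\le|P^{(j)}|+2H_j\le3\max(|P^{(j)}|,H_j)$. Since
$\max(|P^{(j)}|,H_j)\one_{\{P^{(j)}\ne0\}}\prec h_j$, we get
\[
|\{|F|>3u\}|\le\sum_j|\{|h_j|>u\}|\le|\{|h|>u\}| .
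\]
So $f=F/3$ is as required.
\end{proof}

In the next three lemmas we assume that $n_{k+1}\ge2n_k$, so that the numbers
$\ell(n_k)$ are distinct. The letter $n$ runs over the terms. For $g\in L$ and
$0\le a\le b\le\infty$ put
\[
Y^n_s=E_{s\wedge\ell(n)}(w_ng),\qquad
T^n_{a,b}g=\sum_{a\le t<b}\varepsilon_t(n)(Y^n_{t+1}-Y^n_t).
\]
Separating the summand $t=\ell(n)$ in \eqref{paley} gives
\begin{equation}\label{split}
S_ng=E_{\ell(n)}g+w_nT^n_{0,\infty}g .
\end{equation}
By telescoping,
\begin{equation}\label{few}
|T^n_{a,b}g|\le2(m+1)Mg\quad\text{if $n$ has at most $m$ changes in }[a,b).
\end{equation}
Since $|Y^n_{\ell(n)}|=|\Delta_{\ell(n)}g|$, for bounded $g$ and any stopping
time $\zeta$ we have
\begin{equation}\label{energy}
\sum_n\int_{\{\ell(n)<\zeta\}}|Y^n_\zeta|^2\le\|E_\zeta g\|_2^2 .
\end{equation}
We shall also use the inequality $E_{s+1}|g|\le2E_s|g|$.

\begin{lemma}\label{mom}
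Let $g$ be bounded. For each $n$ let
$\sigma_1\le\tau_1\le\sigma_2\le\cdots$ be stopping times, possibly depending on
$n$, with $|Y^n_{\tau_i}-Y^n_{\sigma_i}|\le\rho$. Let $p\ge2$ and $\lambda>0$.
Then the set where $|T^n_{a,b}g|>\lambda$ for some $n$, $i$ and
$\sigma_i\le a<b\le\tau_i$ has measure at most
\[
\Big(\frac{2p\rho}{\lambda}\Big)^p\rho^{-2}
\sum_{n,i}\|Y^n_{\tau_i}-Y^n_{\sigma_i}\|_2^2 .
\]
\end{lemma}

\begin{proof}
A martingale transform with coefficients in $[-1,1]$ has norm at most $p-1$ on
$L^p$ (Burkholder \cite{B}). Together with Doob's inequality this gives
\[
\Big\|\sup_{\sigma_i\le a<b\le\tau_i}|T^n_{a,b}g|\Big\|_p^p
\le(2p)^p\|Y^n_{\tau_i}-Y^n_{\sigma_i}\|_p^p
\le(2p)^p\rho^{p-2}\|Y^n_{\tau_i}-Y^n_{\sigma_i}\|_2^2 .
\]
Sum over $n$ and $i$, and apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{active}
Let $g$ be bounded, $\|g\|_1\le\rho$ and $K\geq1$. Let $\theta_n$ be stopping
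times such that $\#\{n:\theta_n(x)\le t\le\ell(n)\}\le K$ for all $x$ and $t$.
Then for $p\ge2$ and $\lambda>0$
\[
\Big|\Big\{Mg\le\rho,\ \sup_n\sup_{\theta_n\le a<b}|T^n_{a,b}g|>\lambda\Big\}\Big|
\le K\Big(\frac{8p\rho}{\lambda}\Big)^p .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the first $s$ with $E_s|g|>\rho$. Then $E_s|g|\le2\rho$ for
$s\le\zeta$, and $\zeta=\infty$ where $Mg\le\rho$. By \eqref{energy} and the
hypothesis,
\[
\sum_n\|Y^n_\zeta-Y^n_{\theta_n\wedge\zeta}\|_2^2
\le\sum_n\int_{\{\theta_n<\zeta\}}|Y^n_\zeta|^2\le4\rho^2+4K\rho^2 .
\]
Apply Lemma \ref{mom} to the single pair $\theta_n\wedge\zeta\le\zeta$, with
$4\rho$ in place of $\rho$.
\end{proof}

\begin{lemma}\label{level}
Let $f\in L\log\log L$ and $X^j_s=2^jE_s|f_j|$. At almost every point, for all
sufficiently large $j$,
\[
|T^n_{a,b}f_j|\le128\Big(\sup_{a\le s<b}X^j_s+2^{-j}\Big)
\qquad\text{for all $n$ and all }a<b .
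\]
\end{lemma}

\begin{proof}
Take $j$ with $\mu_j(f)\le1$, and put $p=2^j$, $g=pf_j$, $H=pH_{j+1}$. Let
$\zeta$ be the first $s$ with $X^j_s>1$. Then $|\{\zeta<\infty\}|\le\mu_j(f)$.

Let $I$ be an atom of $\cD_s$ on which $\zeta=s$. The mean of $|g|$ over $I$ is
at most $2$, and the $w_n$ with $\ell(n)\ge s$ are independent symmetric signs
on $I$. Let $W=\sum c_nw_n$ be a finite combination of them with $\sum c_n^2=1$.
Then $|I\cap\{|W|>y\}|\le2e^{-y^2/2}|I|$. As $|g|\le H$, the Cauchy--Schwarz
inequality gives
\[
\frac1{|I|}\int_I|gW|\le2y+\sqrt2\,He^{-y^2/4}.
\]
Taking $y=2\sqrt{\ln H}$ and using duality, we obtain Zygmund's inequality
$\sum_{\ell(n)\ge s}|Y^n_s|^2\le C\ln H$ on $I$. Since $\log H=j+4^p$, this and
\eqref{energy} show that $\sum_n\|Y^n_\zeta\|_2^2\le C4^p$.

Let $\gamma\in\{1,2^{-1},\dots,2^{-j}\}$. Let $[\sigma_i,\tau_i)$ be the
successive maximal intervals of $\{s<\zeta:X^j_s\le\gamma\}$, with
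$\sigma_i=\tau_i=\zeta$ when there is no $i$th interval. Then
$|Y^n_{\tau_i}-Y^n_{\sigma_i}|\le4\gamma$, and by orthogonality
$\sum_i\|Y^n_{\tau_i}-Y^n_{\sigma_i}\|_2^2\le\|Y^n_\zeta\|_2^2$. Apply Lemma
\ref{mom} with $\rho=4\gamma$ and $\lambda=64p\gamma$. Outside a set of measure
$C8^{-p}4^j4^p$ we get $|T^n_{a,b}f_j|\le64\gamma$ for all $n$ and all
subintervals $[a,b)$ of the intervals $[\sigma_i,\tau_i)$.

All the exceptional measures are summable over $\gamma$ and $j$. So at almost
every point, for large $j$, we have $\zeta=\infty$ and the last estimate holds
for every $\gamma$. Given $[a,b)$, use the least
$\gamma\ge\sup_{a\le s<b}X^j_s$.
\end{proof}

The last lemma concerns a game with fair coins. A \emph{state} is a finitely
supported probability distribution $\pi$ on the levels $j\ge4$. Besides the
current state there is a stack of \emph{tokens}, each with a score. The
permitted moves are as follows.
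\begin{itemize}
\item Push a new token with score $0$ onto the stack, or discard the top token.
\item Make a \emph{trial of level} $j$, where $\pi(j)>0$. Two coins are thrown.
If both show $0$, the score of the top token increases by $\pi(j)/\nu_j$;
otherwise this token is discarded. The state does not change.
\item Make a \emph{toss}: write $\pi=(\pi'+\pi'')/2$ with states $\pi',\pi''$,
and let a coin decide which of them becomes the new state.
\end{itemize}
A \emph{strategy} starts from a specified state with an empty stack, chooses
each move according to the previous outcomes, and stops after a bounded number
of moves. Let $\cN_j$ be the number of tokens that undergo a trial of level $j$.
A family of states is \emph{cofinal} if for every $J$ it contains a state
supported above $J$.

\begin{lemma}\label{game}
Let $\Gamma\ge0$, $\epsilon>0$, $m\in\mathbb N$, and let $\cF$ be a cofinal
family. Consider the strategies which always end in a state from $\cF$, satisfy
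$\mathbb E\cN_j^2\le\epsilon^2K_j$ for all $j$, and with probability at least
$1/2$ end with at least $m$ tokens of score $\ge\Gamma$ in the stack. Their
initial states form a cofinal family.
\end{lemma}

\begin{proof}
For $\Gamma=0$ it is enough to push $m$ tokens. Assume the statement for
$\Gamma$ and all $\epsilon,m,\cF$. We prove it for $\Gamma+1/2$. Fix
$\delta=2^{-t}$, $t\geq1$, with $\delta\Gamma\le1/2$.

We first obtain one token, with probability at least $\delta/4$. Given $J$,
choose $\pi_0\in\cF$ whose support $G$ lies above $J$ and satisfies
$4\cdot2^{-2^{j-1}}\le\epsilon^2$ for $j\in G$. Put $m_0=4^{\sum_{j\in G}\nu_j}$.
By the assumption there is a strategy for $\Gamma,\epsilon,m_0,\cF$ whose
initial state is supported above $\max G$. Supports never grow, so all its
trials have levels above $\max G$. Play this strategy with each state $\pi$
replaced by $(1-\delta)\pi+\delta\pi_0$. This multiplies all scores by
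$1-\delta$. At the end we have $\pi\in\cF$, and at most $t$ tosses lead from
$(1-\delta)\pi+\delta\pi_0$ to $\pi_0$ with probability $\delta$, and to $\pi$
otherwise.

With probability at least $\delta/2$ we are now in the state $\pi_0$ and hold
$m_0$ tokens of score at least $\Gamma-1/2$. In all other cases we stop. Take
these $m_0$ tokens in turn from the top, discarding the tokens in between.
Subject each of them to $\nu_j$ trials of level $j$ for every $j\in G$, in
decreasing order of $j$. Stop as soon as one survives all its trials, or when
all $m_0$ have failed. A token survives with probability $1/m_0$ and then gains
$1$. So with overall probability at least $\delta/4$ we end with a token of
score at least $\Gamma+1/2$. For $j\in G$ the number $\cN_j$ is dominated by a
binomial variable with mean $4^{\sum_{i\in G,\,i\le j}\nu_i}\le16^{\nu_j}$. By
\eqref{binom}, the bound $\mathbb E\cN_j^2\le\epsilon^2K_j$ holds for all $j$.
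The final state is always in $\cF$.

Now we repeat this procedure. Choose $I$ so that $I$ attempts, each succeeding
with conditional probability at least $\delta/4$, give at least $m$ successes
with probability at least $1/2$. Put $\cF_0=\cF$. Let $\cF_{i+1}$ be the family
of initial states of the strategies just constructed for $\cF_i$ and
$\epsilon/I$. All these families are cofinal. From any state of $\cF_I$ we can
play $I$ such strategies in succession, and none of them touches the tokens left
by the previous ones. The bound for $\mathbb E\cN_j^2$ follows from the triangle
inequality in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We verify the hypothesis of Lemma \ref{glue} by means of Lemma \ref{block}. Fix
$R$ and $J$, and write $\mu_j=\mu_j(h)$. Discard the levels $j\le\max(J,J_0)$
and the levels with $\mu_j\le2^{-j}$. This does not affect the divergence of
$\sum_j\mu_j$ or of $\sum_j\chi(\mu_j)$.

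In case (i) we have $\sum_j\mu_j=\infty$. Apply Lemma \ref{block} with $d=1$,
$G=\{j\}$ and $\mu=\mu_j/2$. The resulting lower bounds
$\frac1{32}\min\{1,\mu_j/(256R)\}$ have infinite sum, as required.

In case (ii) we may assume, by case (i), that $\sum_j\mu_j<\infty$. Let $c_l$ be
the number of remaining levels with $2^{-l}<\mu_j\le2^{1-l}$. Each of these
levels satisfies $j\ge l$. We have $c_l\le2^l$ for large $l$, and
$h\notin\cE$ gives
\[
\sum_l l\,c_l2^{-l}=\infty .
\]
The indices with $c_l<2^{l/2}$ contribute a finite amount to this sum. For each
other large $l$ put $d=\lfloor\log c_l\rfloor$, so that $l/3\le d\le l$. Apply
Lemma \ref{block} with $\mu=2^{-l}$ to a set $G$ consisting of $2^d-1$ of these
$c_l$ levels. These sets are disjoint for different $l$, and
$d2^d\mu\ge l\,c_l2^{-l}/6$. So the lower bounds again have infinite sum. \qed

\section{Proofs of Theorems \ref{t3} and \ref{t1}}

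\begin{proof}[Proof of Theorem \ref{t3}]
Part (a) is \cite[Theorem 3.2]{WXY}. The upper inclusions for $\cC(n_k)$ in
(b)--(d) follow from Theorem \ref{t2}. Since the classes involved are stable
under $\prec$, it remains to prove convergence for each $f$ in them. In all
three cases $f\in L\log\log L$.

A lacunary sequence is a finite union of subsequences with $n_{k+1}\ge2n_k$, and
passing to a subsequence does not increase the depth. The arguments below use
only upper bounds for the depth, so we assume $n_{k+1}\ge2n_k$. For bounded $g$,
Bessel's inequality gives $\sum_n\|S_ng-E_{\ell(n)}g\|_2^2<\infty$, so
$T^n_{0,\infty}g\to0$ almost everywhere. By \eqref{split} it is therefore enough
to show that
\begin{equation}\label{goal}
\inf_J\ \sup_n\Big|\sum_{j\ge J}T^n_{0,\infty}f_j\Big|=0
\quad\text{almost everywhere}.
\end{equation}

For a finite set $G$ of levels, let $f_G$, $\mu_G$, $X^G_s$ and $e_G$ be the
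sums over $j\in G$ of $f_j$, $\mu_j(f)$, $X^j_s$ and $2^{-j/2}$, respectively.
The weak type inequality for $M$ gives
$\int\min(1,\sup_sX^G_s)\le\chi(\mu_G)$. Hence, for any family of sets $G$,
\begin{equation}\label{entropy}
\sum_G\chi(\mu_G)<\infty\quad\Longrightarrow\quad
\sum_G\sup_sX^G_s<\infty\ \text{ almost everywhere}.
\end{equation}

\emph{Part} (d). If $f\in\cE$, then \eqref{goal} follows from Lemma \ref{level}
and \eqref{entropy}, applied to one-element sets.

For the other two parts we cut the positions into windows. Let $G$ have least
element $J$, let $\mu_G\le1$, and let $G$ be partitioned into sets
$G_1,\dots,G_r$. Put $\kappa_0=0$. Let $\kappa_{i+1}$ be the first $s>\kappa_i$
at which the vector $(X^{G_1}_s,\dots,X^{G_r}_s)$ is at Euclidean distance
greater than $2^{-J}$ from its value at $\kappa_i$. The \emph{windows} are the
intervals $[\kappa_i,\kappa_{i+1})$ with $0\le i<8^J$. If we stop this vector
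martingale when $X^G_s$ first exceeds $1$, its norm is at most $2$. By
orthogonality of its increments,
\[
8^J4^{-J}\,\big|\{\sup\nolimits_sX^G_s\le1,\ \kappa_{8^J}<\infty\}\big|\le4 .
\]
Thus, outside a set of measure $\mu_G+4\cdot2^{-J}$,
\begin{equation}\label{good}
Mf_G\le2^{-J}\quad\text{and the windows cover all positions}.
\end{equation}
For disjoint sets $G$ these measures are summable.

\emph{Part} (b). Let $(P_2)$ fail for the number $m$. Use the windows of
$G=\{j\}$. For a term $n$ define the following times, taking the value $\infty$
when there is no such time:
\begin{itemize}
\item $t_n$ is the least $t$ such that $n$ has $m$ changes in $[0,t)$;
\item $\sigma_n$ is the least $\kappa_i\ge t_n$ with $i<8^j$;
\item $\theta_n$ is the least $t$ such that $n$ has $m$ changes in $[\sigma_n,t)$.
\end{itemize}
Then $\theta_n$ is a stopping time, and $t_n$ does not depend on $j$. Fix $x$
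and $t$. The terms with $\theta_n\le t\le\ell(n)$ and a given value
$\sigma_n=\sigma$ have distinct quotients $\lfloor n/2^t\rfloor$, and at least
$m$ changes in both $[0,\sigma)$ and $[\sigma,t)$. So there are fewer than $m$
of them. Apply Lemma \ref{active} to $f_j$ with $K=m8^j$, $\rho=2^{-j}$,
$\lambda=2^{-j/2}$ and $p=8$. The exceptional set has measure $O(2^{-j})$.

Hence at almost every point, for large $j$, we can use \eqref{few} and
\eqref{good} on $[0,t_n)$ and $[\sigma_n,\theta_n)$, and Lemma \ref{active} on
$[\theta_n,\infty)$. The interval $[t_n,\sigma_n)$ lies in one window, and there
we use Lemma \ref{level}. This gives, for all $n$,
\[
|T^n_{0,\infty}f_j|\le C\big(X^j_{t_n}+2^{-j/2}\big),
\]
where $X^j_{t_n}$ is omitted if $t_n=\infty$. Consequently, for large $J$,
\[
\sup_n\sum_{j\ge J}|T^n_{0,\infty}f_j|
\le CM\Big(\sum_{j\ge J}2^j|f_j|\Big)+C2^{-J/2}.
\]
The right side decreases with $J$ and tends to $0$ in measure. This proves
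\eqref{goal}.

\emph{Part} (c). Let $(P_{d+1})$ fail for the number $m$, and put $D=(d+2)m$.
Then
\begin{equation}\label{grid}
\text{for any $D$ disjoint intervals, fewer than $m$ terms have a change in each.}
\end{equation}
Indeed, divide the intervals into $d+2$ consecutive groups of $m$, and let $s_i$
be the left end of the group number $i+1$. The terms in question have at least
$m$ changes in each $[s_{i-1},s_i)$, $1\leq i\le d+1$, where $s_0=0$. They also
satisfy $\ell(n)\ge s_{d+1}$, so their quotients by $2^{s_{d+1}}$ are distinct.

Call the sets $\{j\ge2:\beta_q(j)=i\}$ the \emph{blocks of order} $q$. Blocks of
order $0$ have one element. A block of order $q+1$ with least element $J$ is the
union of $J$ blocks of order $q$. We claim that for each $q$ there is $C_q$ such
that at almost every point, for all but finitely many blocks $G$ of order $q$,
\begin{equation}\label{ind}
|T^n_{a,b}f_G|\le C_q\Big(\sup_{a\le s<b}X^G_s+e_G\Big)
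\qquad\text{for all $n$ and all }a<b .
\end{equation}
For $q=0$ this follows from Lemma \ref{level}.

Assume the claim for $q$. Let $G$ be a block of order $q+1$ with least element
$J$, and use the windows given by its partition into blocks $G_1,\dots,G_J$ of
order $q$. Let $\theta_n$ be the least $t$ such that the changes of $n$ in
$[0,t]$ meet $D$ windows. This is a stopping time. By \eqref{grid}, at each
point it is finite for at most $m8^{JD}$ terms. Apply Lemma \ref{active} to
$f_G$ with $K=m8^{JD}$, $\rho=2^{-J}$, $\lambda=2^{-J/2}$ and $p=6D+2$. The
exceptional set has measure $O(2^{-J})$. By the Borel--Cantelli lemma we may
assume that our point lies outside this set and satisfies \eqref{good}, and that
\eqref{ind} holds for $G_1,\dots,G_J$.

The part of $[a,b)$ inside $[\theta_n,\infty)$ contributes at most $2^{-J/2}$ to
$|T^n_{a,b}f_G|$. The rest splits into at most $D$ intervals without changes of
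$n$ and at most $D-1$ intervals each lying in one window. An interval of the
first kind contributes at most $2^{1-J}$, by \eqref{few}. An interval $[a',b')$
of the second kind contributes at most
\[
C_q\sum_{l=1}^J\Big(\sup_{a'\le s<b'}X^{G_l}_s+e_{G_l}\Big)
\le C_q\big(X^G_{a'}+2J2^{-J}+e_G\big).
\]
Since $J2^{-J}\le2\cdot2^{-J/2}\le2e_G$, the claim follows for $q+1$.

Let $f\in\cE_q$, and let $G(i)$ be the $i$th block of order $q$. Then
$\sum_ii\mu_{G(i)}<\infty$. By \eqref{young} with $y=i$ we get
$\sum_i\chi(\mu_{G(i)})<\infty$. Now \eqref{ind} and \eqref{entropy} give
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(b) Here $a_j\to\infty$, and every $f\in\varphi(L)$ satisfies
$\sum_ja_j\mu_j(f)<\infty$. By \eqref{young} with $y=Ca_j$ we have $f\in\cE$, so
Theorem \ref{t3}(d) applies.

(a) If $\varphi=o(\varphi_0)$, then $a_j=o(\log j)$, and the series does diverge
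for every $C$. In general, put $b_j=a_j+1$. For each $i\ge4$ the series
$\sum_jb_j2^{-ib_j}$ diverges, and its summands are at most
$2^{-i}\le i^{-2}$. So there are disjoint finite sets $G_i$ of levels with
\[
i^{-2}\le\sum_{j\in G_i}b_j2^{-ib_j}\le2i^{-2}\qquad(i\ge4).
\]
For $j\in G_i$ choose $u_j\in[H_j,H_{j+1})$ with $\varphi(u_j)\le b_j2^ju_j$.
Let $h$ take the values $u_j$ on disjoint sets of measures
$2^{-ib_j}/(2^ju_j)$, and let $h=0$ elsewhere. Then $\mu_j(h)=2^{-ib_j}$ for
$j\in G_i$. Hence
\[
\int\varphi(h)\le\varphi(0)+\sum_{i\ge4}\frac2{i^2}<\infty,\qquad
\sum_{i\ge4}\sum_{j\in G_i}\mu_j(h)\log\frac1{\mu_j(h)}
\ge\sum_{i\ge4}\frac1i=\infty .
\]
Thus $h\in\varphi(L)\setminus\cE$. The function $f\prec h$ given by Theorem
\ref{t2} also belongs to $\varphi(L)$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

Let $R\ge1$. Take a strategy from Lemma \ref{game} with $\Gamma=128R$,
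$\epsilon=1$, $m=1$, and with $\cF$ the family of point masses. Append one last
toss which leaves the state unchanged, and let $D$ bound the number of moves. We
shall play this strategy with the digits of $x$ as coins.

Define words recursively. The word $\mathcal W_0$ is empty, and
\[
\mathcal W_{i+1}=*\ \mathcal W_i\ a\ \mathcal W_i\ a\ \cdots\ a\ \mathcal W_i .
\]
Here $a$ is a new letter which occurs $D$ times, and the $D+1$ copies of
$\mathcal W_i$ use disjoint alphabets. We call these copies the \emph{children}
number $0,\dots,D$ of $\mathcal W_{i+1}$, and we say that $\mathcal W_{i+1}$
\emph{owns} the displayed star and the letter $a$.

Write $\mathcal W_D$ on consecutive positions, starting as far out as we wish
and ending before a position $s$. Each star takes one position, and each
occurrence of a letter takes two positions $t,t+1$. To a letter $a$ assign
\[
n_a=2^{\ell_a}+\sum_{\text{occurrences }(t,t+1)\text{ of }a}2^{t+1},
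\]
where the $\ell_a$ are distinct even integers greater than $s+1$. The quotients
$\lfloor n_a/2^s\rfloor$ are linearly independent. Each occurrence of $a$, with
the target $(0,0)$, is a trial for $n_a$.

During the play we keep a \emph{current copy}, which at first is $\mathcal W_D$
itself. The moves are carried out as follows.
\begin{itemize}
\item A pushed token is attached to the current copy and its letter. The child
number $0$ of this copy becomes current.
\item A toss reads the digit of $x$ at the star owned by the current copy. The
child number $0$ of this copy becomes current.
\item The $l$th trial of the top token reads the two digits at the $l$th
occurrence of its letter. The child number $l$ of the token's copy becomes
current.
\item Discarding a token does not change the current copy.
\end{itemize}
The following property is preserved by each move: if a token in the stack has
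undergone $l$ trials, then the child number $l$ of its copy contains the current
copy and the copies of all tokens above it. It follows that the digits are read
in increasing order of position, and that no letter is attached to two tokens in
one play. After $i$ moves the current copy is some $\mathcal W_{i'}$ with
$i'\ge D-i$, so all moves can be carried out.

Let $Z_j$ be the set of $x$ for which the final state is the point mass at $j$
and the last coin shows $0$. Here $j$ runs over the support of the initial
state. For an occurrence $\tau=(t,t+1)$, let $B_{\tau,j}\in\cD_t$ be the event
that $\tau$ is read in a trial of level $j$. The states form a martingale and
are not changed by trials. Hence on $B_{\tau,j}$ we have
$E_t\one_{Z_j}=E_{t+2}\one_{Z_j}=\pi(j)/2$, where $\pi$ is the state at that
trial. Put $\rho_j=2^{-j}$ and
\[
g_{n_a}=\sum_{\text{occurrences }\tau\text{ of }a}\ \sum_j
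\rho_j\psi_\tau\one_{B_{\tau,j}}\one_{Z_j}.
\]
A token that loses a trial is discarded, so the summands have disjoint supports.
In the notation of Lemma \ref{lift} we have $\cN\le\cN_j$ on $Z_j$, whence
$\eta\le\sum_{j\ge4}4^{-j}<1/8$.

Suppose that at the point $x$ the token with the letter $a$ is in the final
stack. Then it has won all the trials it underwent. By Lemma \ref{trial}, each
of them contributes $\rho_j\pi(j)/4=\pi(j)/(64\nu_j)$ to $T_{n_a}g_{n_a}(x)$,
and the other summands contribute $0$. So $T_{n_a}g_{n_a}(x)$ is the score of
the token divided by $64$. Therefore $\max_a|T_{n_a}g_{n_a}|\ge2R$ on a set of
measure at least $1/4$ outside $\bigcup_jZ_j$.

Apply Lemma \ref{lift}, taking $u_j$ equal to $2\rho_j2^{K_j}$ on a set of
measure $2^{-K_j}|Z_j|$ and to $0$ elsewhere. Since $4+u_j\le H_j$, we obtain a
polynomial $P$ with $E_sP=0$ and
\[
\int|P|\log\log(4+|P|)\le\sum_j2\rho_j2^j|Z_j|\le2,\qquad
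\Big|\Big\{\max_a|S_{n_a}P|\ge R\Big\}\Big|\ge\frac18 .
\]

Perform this construction for $R=4^i$, $i=1,2,\dots$, and call the polynomials
$P_i$. After the $i$th step choose $b_i=2^{t_i}$ larger than all frequencies of
$P_i$ and than twice every $n_a$ defined so far. Start the next word beyond the
position $t_i$. Let $(n_k)$ consist of all the numbers $n_a$ and $b_i$. This
sequence is lacunary. The function $u\log\log(4+u)$ is convex, so
$f=\sum_i2^{-i}P_i$ belongs to $L\log\log L$. By \eqref{sep}, for each $i$ we
have $S^*f\ge2^{i-1}$ on a set of measure at least $1/8$. Hence $S^*f=\infty$ on
a set of measure at least $1/8$.

It remains to find the depth. Of any two distinct letters, one is owned by a
copy which contains no occurrence of the other. Therefore the occurrences of two
letters cannot both meet each of three consecutive intervals. All but two
changes of $n_a$ lie in the occurrences of $a$, and $b_i$ has only two changes.
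So $(P_3)$ fails for $m=3$, and the depth is at most $2$. By Theorem
\ref{t3}(a),(b) it equals $2$. \qed

\end{document}
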